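\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\can}{\nabla^{\mathrm{can}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Generic Nakano vanishing in positive characteristic]{The generic Nakano vanishing theorem \\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Nakano-type generic vanishing theorem of Green and Lazarsfeld holds for every smooth projective variety of characteristic $p>0$ and dimension less than $p$ that lifts modulo $p^2$. No hypothesis is made on the Picard scheme or the Albanese map.
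\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}
Let $X$ be a smooth projective variety. Generic vanishing theorems are analogues of the theorems of Kodaira and Nakano in which an ample line bundle is replaced by a general member of $\Pic^0(X)$. For a $1$-form $\omega$ on $X$, write $Z(\omega)$ for its zero locus, and give the empty set codimension $\infty$. Green and Lazarsfeld proved the following:

\begin{thm}[\textup{\cite[Theorems 1 and 2]{GL87}}]\label{thm:GL}
Let $X$ be a smooth complex projective variety with Albanese map $a$, and let $L\in\Pic^0(X)$ be general.
\begin{itemize}
\item[(i)] $H^j(X,L)=0$ for $j<\dim a(X)$.
\item[(ii)] $H^j(X,\Omega_X^i\otimes L)=0$ if $i+j<\codim Z(\omega)$ for some $\omega\in H^0(X,\Omega_X^1)$.
\end{itemize}
\end{thm}

Over an algebraically closed field $k$ of characteristic $p>0$, both statements fail. For (i) this is due to Hacon and Kov\'acs~\cite{HK15}, and for (ii) see Example~\ref{eg:MB}. Hacon and Patakfalvi found a substitute for (i), which concerns Cartier modules up to nilpotence~\cite{HP16}.

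The theorems of Kodaira and Nakano also fail in characteristic $p$, but they are restored when $X$ lifts to the ring $W_2(k)$ of Witt vectors of length two and $\dim X<p$~\cite{DI87}. One may ask whether the same hypotheses restore generic vanishing. Pink and Roessler used them to study the shape of cohomology support loci~\cite{PR04a}, and Wang proved a generic vanishing theorem for liftable surfaces~\cite{Wan17}. If the Albanese map is finite, one can also combine~\cite{DI87} with the Fourier--Mukai method of~\cite{Hac04,PP11}. We know of no earlier result in higher dimension that gives the range of vanishing in~(ii).

We answer the question for (ii). Given a morphism $f:X\to A$ to an abelian variety, put
$$w(f):=\max\{\codim Z(f^*\theta)\mid \theta\in H^0(A,\Omega_A^1)\}.$$

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n$ over $k$ that lifts to $W_2(k)$. Let $f:X\to A$ be a morphism to an abelian variety, and let $M$ be a numerically trivial line bundle on $X$. Suppose that $i,j\ge0$ satisfy:
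\begin{itemize}
\item $i+j<w(f)$.
\item $n<p$ or $i+j<p-1$.
\end{itemize}
Then $H^j(X,\Omega_X^i\otimes M\otimes f^*\alpha)=0$ for general $\alpha\in\Pic^0(A)$.
\end{thm}

The analogue of Theorem~\ref{thm:GL}~(ii) is the case where $f$ is the Albanese map and $M=\cO_X$. Only $X$ is required to lift, and not $f$, $M$ or the $1$-form. The Picard scheme may be non-reduced, and $A$ may be supersingular. The restriction to $1$-forms coming from an abelian variety is necessary (Example~\ref{eg:GS}).

As in characteristic zero, there are numerical consequences.

\begin{cor}\label{cor:chi}
Let $X$ and $f$ be as in Theorem~\ref{thm:main}, with $n<p$, and let $\theta\in H^0(A,\Omega^1_A)$.
\begin{itemize}
\item If $f^*\theta$ has finitely many zeros, then $(-1)^{n-i}\chi(X,\Omega_X^i)\ge0$ for all $i$.
\item If $f^*\theta$ has no zeros, then $\chi(X,\Omega_X^i)=0$ for all $i$.
\end{itemize}
\end{cor}

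We also bound the dimension of the locus where vanishing fails. Put
$$\Lambda_f:=\{(x,\theta)\in X\times H^0(A,\Omega_A^1)\mid x\in Z(f^*\theta)\},\qquad \delta(f):=\dim\Lambda_f-\dim A,$$
and let $s(A)$ be the largest dimension of a supersingular abelian subvariety of~$A$.

\begin{thm}\label{thm:codim}
Let $X$ and $f$ be as in Theorem~\ref{thm:main}, with $n<p$. Then for all $i$ and $j$,
$$\codim\{\alpha\in\Pic^0(A)\mid H^j(X,\Omega_X^i\otimes f^*\alpha)\ne0\}\ge|i+j-n|-\delta(f)-s(A).$$
\end{thm}

Over $\mathbb C$, Popa and Schnell proved such a bound with the defect of semismallness, which is at most $\delta(f)$, in place of $\delta(f)+s(A)$~\cite{PS13}. We do not know whether the term $s(A)$ can be dropped. Nor do we decide whether Theorem~\ref{thm:GL}~(i) holds for liftable varieties, although we prove a version of its Hodge conjugate (Corollary~\ref{cor:forms}).

Let us compare our argument with the complex one. Green and Lazarsfeld show by deformation theory that $H^1(X,\cO_X)$ acts trivially on the Hodge cohomology of a general $L$. Complex conjugation turns this into the same statement for $H^0(X,\Omega_X^1)$, and Hodge theory makes the spectral sequence of the Koszul complex of a $1$-form degenerate. The last two steps are not available in characteristic $p$, and we replace them by the theorem below. Here $\can$ is the canonical connection on a $p$-th power.

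\begin{thm}\label{thm:deg}
Let $X$ and $f$ be as in Theorem~\ref{thm:main}, with $n<p$. Let $\alpha\in\Pic^0(A)$ be general, and put $N:=(f^*\alpha)^p$. Then for every $\theta\in H^0(A,\Omega_A^1)$, the Hodge to de Rham spectral sequence of $(N,\can+f^*\theta)$ degenerates at $E_1$.
\end{thm}

The proof is by interpolation. The de Rham cohomology of $\can+f^*\theta$ is computed by a complex whose terms are the Hodge cohomology groups of $N$, and whose differentials are polynomials in $\theta$ of degree at most $n$. The forms $\theta$ for which $d+\theta$ has $p$-curvature zero make up a finite scheme $\Gamma$ of length $p^{\dim A}$. The theorem of Deligne and Illusie shows that the differentials vanish on $\Gamma$, nilpotent structure included. No nonzero polynomial of degree less than $p$ vanishes on $\Gamma$, so they vanish identically.

To deduce Theorem~\ref{thm:main}, we choose $\theta$ so that the $p$-curvature of $\can+f^*\theta$ is given by a $1$-form whose zero locus has codimension $w(f)$. The de Rham complex is exact away from this locus, so it has no cohomology in degrees below $w(f)$. By degeneration, the same is true of the Hodge cohomology.

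Several ingredients are borrowed. Iterating the inequality of Deligne and Illusie on the Picard variety is the method of Pink and Roessler~\cite{PR04a}. Esnault and Ogus studied $p$-torsion line bundles by varying a connection along a line of $1$-forms~\cite{EO09}. Localization of a twisted de Rham complex at the zeros of its $p$-curvature appears in the proof of the Barannikov--Kontsevich theorem by Ogus and Vologodsky~\cite{OV07}.

\section{Notation}\label{section:notation}
From now on, $k$ is an algebraically closed field of characteristic $p>0$, and $X$ is a smooth connected projective variety of dimension $n$ over $k$. We let $f:X\to A$ be a morphism to an abelian variety of dimension $g$, and write $\widehat A=\Pic^0(A)$ for the dual. A property holds for \textit{general} $\alpha\in\widehat A$ if it holds at all closed points of a dense open subset.

A prime denotes base change along the Frobenius of $k$, and $F:X\to X'$ is the relative Frobenius. For a vector bundle $\mathcal E$ on $X'$, the bundle $F^*\mathcal E$ has a canonical integrable connection $\can$, for which the sections of $\mathcal E$ are horizontal. This applies to $L^p=F^*L'$ for every line bundle $L$ on $X$. We write $C$ for the $p^{-1}$-linear Cartier operator on closed $1$-forms. It commutes with pullback.

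For a line bundle $L$ on $X$, set
$$h^m(L):=\sum_{i+j=m}\dim H^j(X,\Omega_X^i\otimes L),\qquad b^m(L):=\min_{\alpha\in\widehat A(k)}h^m(L\otimes f^*\alpha).$$
By semicontinuity, the minimum is attained for general $\alpha$. For a quasi-coherent sheaf $N$ with an integrable connection $\nabla$, we write $H^m_{\mathrm{dR}}(N,\nabla)$ for the hypercohomology of its de Rham complex. We call an integer $m\ge0$ \textit{admissible} if $\min\{n,m+1\}<p$. For $m=i+j$, this is the second condition of Theorem~\ref{thm:main}.

\section{De Rham complexes twisted by one-forms}\label{section:twist}
No lifting is needed in this section. We begin by describing how de Rham cohomology depends on the connection. The proof is an instance of homological perturbation.

\begin{lem}\label{lem:model}
Let $(N,\nabla)$ be a line bundle on $X$ with an integrable connection, let $\omega_1,\ldots,\omega_g$ be closed global $1$-forms on $X$, and put $S:=k[t_1,\ldots,t_g]$. There is a complex $(K^\bullet,\partial)$ of free $S$-modules with the following properties:
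\begin{itemize}
\item[(i)] $K^m$ has rank $h^m(N)$.
\item[(ii)] In suitable bases, the entries of $\partial^m:K^m\to K^{m+1}$ have total degree at most $\min\{n,m+1\}$ for every $m$.
\item[(iii)] For every $S$-algebra $R$, there is an $R$-linear isomorphism
$$H^m(K^\bullet\otimes_SR)\cong H^m_{\mathrm{dR}}\Bigl(N\otimes_kR,\ \nabla+\sum_lt_l\omega_l\Bigr).$$
\end{itemize}
\end{lem}
\begin{proof}
Fix a finite affine open cover of $X$, and let $T^{i,j}$ be the space of alternating \v Cech $j$-cochains of $N\otimes\Omega_X^i$. Put $T:=\bigoplus T^{i,j}$, graded by $i+j$. A subscript $S$ will denote $-\otimes_kS$. The total differential on $T_S$ is $\Delta=\epsilon+D$. Here $\epsilon$ is the \v Cech differential with the usual sign, and $D$ is induced by $\nabla+\sum t_l\omega_l$. The operator $D$ raises $i$ by one and has degree at most one in the $t_l$. The complex $T_S\otimes_SR$ computes the right-hand side of (iii).

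Choose a decomposition of bigraded $k$-vector spaces
$$T=H\oplus B\oplus G,\qquad B=\mathrm{Im}\,\epsilon,\quad H\oplus B=\mathrm{Ker}\,\epsilon.$$
Then $H^{i,j}\cong H^j(X,N\otimes\Omega_X^i)$, and $\epsilon:G\to B$ is an isomorphism preserving $i$. Write $D_{BG}:G_S\to B_S$, and so on, for the components of $D$. The component of $\Delta$ from $G_S$ to $B_S$ is $u:=\epsilon+D_{BG}$. The operator $\epsilon^{-1}D_{BG}$ raises $i$, so it is nilpotent. Hence $u$ is invertible, with
$$u^{-1}=\sum_{r\ge0}(-\epsilon^{-1}D_{BG})^r\epsilon^{-1}.$$
It follows that $\Delta$ is injective on $G_S$ and that $T_S=H_S\oplus G_S\oplus\Delta(G_S)$. Thus $G_S\oplus\Delta(G_S)$ is a contractible subcomplex which is termwise a direct summand. Let $K^\bullet$ be the quotient complex. The projection $T_S\to K^\bullet$ remains a quasi-isomorphism after any base change, which gives (iii). As a graded module $K^\bullet$ is $H_S$, which gives (i).

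For $x\in H_S$, the element $\Delta x-\Delta(u^{-1}D_{BH}x)$ has no component in $B_S$. Its component in $H_S$ is therefore $\partial x$, so
$$\partial=D_{HH}-D_{HG}\,u^{-1}D_{BH}.$$
Expand $u^{-1}$. A term with $r$ factors coming from $D$ raises $i$ by $r$ and has degree at most $r$ in the $t_l$. On $K^{m+1}$ we have $i\le\min\{n,m+1\}$, so only terms with $r\le\min\{n,m+1\}$ contribute to $\partial^m$. This proves (ii) for any homogeneous $k$-basis of $H$.
\end{proof}

The next lemma relates de Rham cohomology to the zeros of a $1$-form.

\begin{lem}\label{lem:pcurv}
Let $L$ be a line bundle on $X$, let $\omega$ be a closed global $1$-form, and put $\eta:=\omega-C\omega$. Then $H^m_{\mathrm{dR}}(L^p,\can+\omega)=0$ for $m<\codim Z(\eta)$.
\end{lem}
\begin{proof}
Let $\mathcal K^\bullet$ be the de Rham complex of $(L^p,\can+\omega)$, and put $Z:=Z(\eta)$. We claim that $\mathcal K^\bullet$ is exact near every closed point $x\notin Z$.

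Choose \'etale coordinates near $x$, with dual vector fields $\xi_1,\ldots,\xi_n$, and trivialize $L^p$ by a section that is horizontal for $\can$. Then $\mathcal K^\bullet$ is the Koszul complex of the commuting operators $\xi_l+u_l$ on $\cO_X$, where $u_l:=\omega(\xi_l)$. Since $\xi_l^p=0$, the formulas of Jacobson and Cartier (see~\cite[\S7.1]{Kat72}) read
$$(\xi_l+u_l)^p=u_l^p+\xi_l^{p-1}(u_l),\qquad \bigl((C\omega)(\xi_l)\bigr)^p=-\xi_l^{p-1}(u_l).$$
Hence $(\xi_l+u_l)^p$ is multiplication by $\eta(\xi_l)^p$. For some $l$ this function is a unit near $x$. The corresponding operator is then invertible, so the Koszul complex is exact.

By the claim, $\HH^m(X,\mathcal K^\bullet)=\HH_Z^m(X,\mathcal K^\bullet)$. Each $\mathcal K^i$ is a vector bundle on the smooth variety $X$, so $H_Z^j(X,\mathcal K^i)=0$ for $j<\codim Z$. The spectral sequence $H_Z^j(X,\mathcal K^i)\Rightarrow\HH_Z^{i+j}(X,\mathcal K^\bullet)$ now gives the lemma.
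\end{proof}

\section{Degeneration for general line bundles}\label{section:deg}
In this section we prove Theorem~\ref{thm:deg}, in a slightly more general form. The lifting enters only through the following result.

\begin{thm}[\textup{\cite[Th\'eor\`eme 2.1]{DI87}}]\label{thm:DI}
If $X$ lifts to $W_2(k)$, then
$$\tau_{<p}F_*\Omega_X^\bullet\cong\bigoplus_{i<p}\Omega_{X'}^i[-i]$$
in the derived category of $\cO_{X'}$-modules.
\end{thm}

Suppose that $X$ lifts to $W_2(k)$ and that $m$ is admissible. For a vector bundle $\mathcal E$ on $X'$, the push-forward of the de Rham complex of $(F^*\mathcal E,\can)$ is $\mathcal E\otimes F_*\Omega_X^\bullet$. Since $n<p$ or $m<p$, the truncation $\tau_{<p}$ does not change its $m$-th hypercohomology. Therefore
\begin{equation}\label{eq:DI}
\dim H^m_{\mathrm{dR}}(F^*\mathcal E,\can)=\sum_{i+j=m}\dim H^j(X',\Omega_{X'}^i\otimes\mathcal E).
\end{equation}
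Taking $\mathcal E=L'$ and using the Hodge to de Rham spectral sequence, we get
\begin{equation}\label{eq:ineq}
h^m(L)\le h^m(L^p)
\end{equation}
for every line bundle $L$ on $X$.

We next introduce the finite scheme $\Gamma$. Let $\mathfrak g$ be the space of invariant vector fields on $A$. For $\xi\in\mathfrak g$, let $\xi^{[p]}\in\mathfrak g$ be the $p$-th iterate of the derivation $\xi$. Choose a basis $t_1,\ldots,t_g$ of $\mathfrak g$, and let $\theta_1,\ldots,\theta_g$ be the dual basis of $H^0(A,\Omega_A^1)$. These forms are closed because $\mathfrak g$ is commutative. Put
$$S:=\Sym\mathfrak g=k[t_1,\ldots,t_g],\qquad R:=S/(t_1^p-t_1^{[p]},\ldots,t_g^p-t_g^{[p]}),\qquad\Gamma:=\Spec R.$$

\begin{lem}\label{lem:Gamma}
The following hold:
\begin{itemize}
\item[(i)] $\dim_kR=p^g$, and a nonzero polynomial of total degree less than $p$ has nonzero image in $R$.
\item[(ii)] There is a line bundle $\mathcal Q$ on $A'\times\Gamma$ such that
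$$\bigl((F_A\times1)^*\mathcal Q,\can\bigr)\cong\Bigl(\cO_A\otimes_kR,\ d+\sum_lt_l\theta_l\Bigr),$$
where $F_A:A\to A'$ is the relative Frobenius.
\item[(iii)] For every closed point $\gamma\in\Gamma$, there is a $p$-torsion point $\beta\in\widehat A(k)$ with $\mathcal Q|_{A'\times\gamma}\cong\beta'$.
\end{itemize}
\end{lem}
\begin{proof}
Each $t_l^{[p]}$ is a linear form. For a graded monomial order, the equations of $\Gamma$ therefore have the pairwise coprime leading terms $t_l^p$, and they form a Gr\"obner basis. Thus the monomials in which every exponent is less than $p$ form a basis of $R$. This gives (i).

Consider the integrable connection $\nabla:=d+\sum t_l\theta_l$ on $\cO_A\otimes_kR$, relative to $\Gamma$. For $\xi\in\mathfrak g$ we have $\nabla_\xi=\xi\otimes1+1\otimes\xi$, where the first $\xi$ acts as a derivation and the second by multiplication in $R$. The two summands commute, so
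$$(\nabla_\xi)^p-\nabla_{\xi^{[p]}}=1\otimes(\xi^p-\xi^{[p]}).$$
This vanishes for $\xi=t_1,\ldots,t_g$, and these fields generate the tangent sheaf. Hence $\nabla$ has $p$-curvature zero. By Cartier descent~\cite[Theorem 5.1]{Kat70}, an integrable connection with $p$-curvature zero is the canonical connection on a Frobenius pullback. The descended sheaf $\mathcal Q$ is invertible because $F_A\times1$ is faithfully flat. This gives (ii).

Finally, write $\mathcal Q|_{A'\times\gamma}=\beta'$ for a line bundle $\beta$ on $A$. Then $\beta^p=F_A^*\beta'$ is trivial. The N\'eron--Severi group of $A$ is torsion free, so $\beta\in\widehat A(k)$.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{prop:key}
Assume that $X$ lifts to $W_2(k)$. Let $m$ be admissible, and let $M$ be a line bundle on $X$ with $b^m(M)=b^m(M^p)$. Let $\alpha\in\widehat A$ be general, and put $L:=M\otimes f^*\alpha$. Then
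$$\dim H^m_{\mathrm{dR}}(L^p,\can+f^*\theta)=h^m(L^p)=b^m(M)$$
for every $\theta\in H^0(A,\Omega_A^1)$.
\end{prop}
\begin{proof}
Put $b:=b^m(M)$. Let $\mathcal P$ be the Poincar\'e bundle on $A\times\widehat A$. There is a dense open subset $U\subseteq\widehat A$ on which all the sheaves
$$R^j\mathrm{pr}_{2*}\bigl(\mathrm{pr}_1^*(\Omega_X^i\otimes M)\otimes(f\times1)^*\mathcal P\bigr)$$
are locally free. Over $U$ their formation commutes with arbitrary base change, and the ranks of those with $i+j=m$ add up to $b$. We take $\alpha$ such that
\begin{itemize}
\item $\alpha\otimes\beta\in U$ for each of the finitely many $p$-torsion points $\beta\in\widehat A(k)$, and
\item $h^m(M^p\otimes f^*\alpha^p)=b^m(M^p)$.
\end{itemize}
Both conditions hold for general $\alpha$, because multiplication by $p$ on $\widehat A$ is surjective. By the second condition and our hypothesis, $h^m(L^p)=b$.

Apply Lemma~\ref{lem:model} to $(L^p,\can)$ and the forms $\omega_l:=f^*\theta_l$, and let $K^\bullet$ be the resulting complex. Since $K^m$ has rank $b$,
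\begin{equation}\label{eq:term}
\dim_k(K^m\otimes_SR)=p^gb.
\end{equation}

We now compute $H^m(K^\bullet\otimes_SR)$. Let $\mathcal E$ be the push-forward to $X'$ of the line bundle $\mathrm{pr}_1^*L'\otimes(f'\times1)^*\mathcal Q$ on $X'\times\Gamma$. It is a vector bundle of rank $p^g$. Canonical connections are compatible with pullbacks and tensor products, so Lemma~\ref{lem:Gamma}~(ii) gives
$$(F^*\mathcal E,\can)\cong\Bigl(L^p\otimes_kR,\ \can+\sum_lt_l\omega_l\Bigr).$$
By Lemma~\ref{lem:model}~(iii) and \eqref{eq:DI},
$$\dim_kH^m(K^\bullet\otimes_SR)=\sum_{i+j=m}\dim_kH^j(X',\Omega_{X'}^i\otimes\mathcal E).$$
The line bundle $\mathrm{pr}_1^*\alpha'\otimes\mathcal Q$ defines a morphism from $\Gamma$ to the Picard scheme of $A'$. By Lemma~\ref{lem:Gamma}~(iii) and the first condition on $\alpha$, this morphism factors through the open subscheme $U'$. Line bundles on $\Gamma$ are trivial, so $\mathrm{pr}_1^*\alpha'\otimes\mathcal Q$ is the pullback of $\mathcal P'$. By base change, each $H^j(X',\Omega_{X'}^i\otimes\mathcal E)$ is a free $R$-module, and the ranks for $i+j=m$ add up to $b$. Hence
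\begin{equation}\label{eq:coh}
\dim_kH^m(K^\bullet\otimes_SR)=p^gb.
\end{equation}

Comparing \eqref{eq:term} and \eqref{eq:coh}, we find that $\partial^{m-1}\otimes R$ and $\partial^m\otimes R$ are both zero. Since $m$ is admissible, the entries of $\partial^{m-1}$ and $\partial^m$ have degree less than $p$. By Lemma~\ref{lem:Gamma}~(i), it follows that $\partial^{m-1}=0$ and $\partial^m=0$ over $S$.

Given $\theta=\sum c_l\theta_l$, apply Lemma~\ref{lem:model}~(iii) to the homomorphism $S\to k$ with $t_l\mapsto c_l$. It shows that $H^m_{\mathrm{dR}}(L^p,\can+f^*\theta)\cong K^m\otimes_Sk$, which has dimension~$b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Since $n<p$, every $m$ is admissible. The hypothesis of Proposition~\ref{prop:key} is trivially satisfied by $M=\cO_X$. Applying it for $0\le m\le2n$, we see that the $E_1$-term and the abutment have the same dimension in each total degree.
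\end{proof}

\begin{rem}
If $A$ is ordinary, then $\Gamma$ is reduced. It consists of the $p^g$ logarithmic $1$-forms attached to the $p$-torsion line bundles on $A$, and Lemma~\ref{lem:Gamma}~(i) says that a polynomial of degree less than $p$ is determined by its values on $\mathbb F_p^g$. If $A$ has $p$-rank zero, then $\Gamma$ has a single point, and the argument rests entirely on its nilpotent structure.
\end{rem}

\section{Generic vanishing}\label{section:gv}
We are ready to prove the main theorem and its corollaries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m:=i+j$. It is enough to show that $b^m(M)=0$. Applying \eqref{eq:ineq} to $M^{p^e}\otimes f^*\alpha$ for general $\alpha$, we obtain
$$b^m(M)\le b^m(M^p)\le b^m(M^{p^2})\le\cdots.$$
Numerically trivial line bundles on $X$ are parametrized by a scheme of finite type~\cite[\S9.6]{Kle05}, so $h^m$ is bounded on them. The sequence is therefore eventually constant. Since it is nondecreasing, we may replace $M$ by $M^{p^e}$ with $e$ large and assume that $b^m(M)=b^m(M^p)$.

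Choose $\eta\in H^0(A,\Omega_A^1)$ with $\codim Z(f^*\eta)>m$. The Cartier operator is a $p^{-1}$-linear endomorphism of $H^0(A,\Omega_A^1)$. As $k$ is algebraically closed, this space is the direct sum of a subspace on which $C$ is nilpotent and a subspace with a basis fixed by $C$. The map $1-C$ is surjective on both. Hence $\eta=\theta-C\theta$ for some $\theta\in H^0(A,\Omega_A^1)$, and then $f^*\eta=f^*\theta-Cf^*\theta$.

Let $L=M\otimes f^*\alpha$ with $\alpha$ general. Proposition~\ref{prop:key} and Lemma~\ref{lem:pcurv} give
\[b^m(M)=\dim H^m_{\mathrm{dR}}(L^p,\can+f^*\theta)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chi}]
We have $\chi(\Omega_X^i)=\chi(\Omega_X^i\otimes f^*\alpha)$ for all $\alpha\in\widehat A$. Take $\alpha$ general. If $f^*\theta$ has finitely many zeros, then $w(f)\ge n$. Theorem~\ref{thm:main} and Serre duality show that $H^j(X,\Omega_X^i\otimes f^*\alpha)=0$ unless $j=n-i$. If $f^*\theta$ has no zeros, then $w(f)=\infty$, and the remaining group vanishes too.
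\end{proof}

Over $\mathbb C$, Hodge symmetry turns Theorem~\ref{thm:GL}~(i) into a statement about twisted global forms. That statement survives in characteristic $p$. Let $r(f)$ be the rank of $f^*\Omega_A^1\to\Omega_X^1$ at the generic point of $X$. It equals $\dim f(X)$ when $X\to f(X)$ is separable.

\begin{cor}\label{cor:forms}
Assume that $X$ lifts to $W_2(k)$. If $m$ is admissible and $m<r(f)$, then $H^0(X,\Omega_X^m\otimes f^*\alpha)=0$ for general $\alpha\in\widehat A$.
\end{cor}
\begin{proof}
Put $N:=(f^*\alpha)^p$ with $\alpha$ general. By semicontinuity, it suffices to show that every $\sigma\in H^0(X,\Omega_X^m\otimes N)$ is zero. By Proposition~\ref{prop:key} with $M=\cO_X$, the differentials leaving total degree $m$ vanish in the Hodge to de Rham spectral sequence of $(N,\can+f^*\theta)$. In particular,
$$\can\sigma+f^*\theta\wedge\sigma=0$$
for every $\theta\in H^0(A,\Omega_A^1)$. Subtracting the equation for $\theta=0$ gives $f^*\theta\wedge\sigma=0$. At the generic point, the $m$-form $\sigma$ is thus annihilated by $r(f)$ linearly independent $1$-forms, so it is divisible by their product. Since $m<r(f)$, it is zero.
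\end{proof}

\begin{rem}
Theorem~\ref{thm:main} gives an algebraic proof of Theorem~\ref{thm:GL}~(ii). Spread out $X$, its Albanese map and $\omega$ over an integral smooth $\mathbb Z$-algebra. Choose a closed point of residue characteristic $p>n$ at which $Z(\omega)$ has the generic dimension. The geometric fiber at this point lifts modulo $p^2$, so the required groups vanish at some point of the dual abelian scheme. By semicontinuity they vanish at its generic point.
\end{rem}

\section{Dimension of cohomology support loci}\label{section:loci}
In this section we assume that $X$ lifts to $W_2(k)$ and that $n<p$. We study the closed subsets
$$\Sigma^m:=\{\alpha\in\widehat A\mid h^m(f^*\alpha)\ne0\}.$$
We need the following case of a structure theorem of Pink and Roessler.

\begin{thm}[\textup{\cite[Theorem 3.1]{PR04b}}]\label{thm:PR}
Let $P$ be an abelian variety over $k$, and let $Y\subseteq P$ be an irreducible closed subvariety with $[p^e](Y)=Y$ for some $e>0$. Let $G$ be the reduced stabilizer of $Y$ under translation. Then $Y/G$ is contained in a translate of a supersingular abelian subvariety of $P/G$, possibly zero.
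\end{thm}

\begin{rem}
The theorem in~\cite{PR04b} treats an arbitrary isogeny. It places a translate of $Y/G$ in the image of a product of abelian varieties, on each of which a power of the isogeny is either the identity or a Frobenius endomorphism. For $[p^e]$, factors of the first kind are zero and factors of the second kind are supersingular.
\end{rem}

\begin{prop}\label{prop:subspace}
If $\Sigma^m$ is nonempty, then there is a linear subspace $V\subseteq H^0(A,\Omega_A^1)$ such that:
\begin{itemize}
\item $\dim V\ge\dim\Sigma^m-s(A)$.
\item $\codim Z(f^*\theta)\le m$ for every $\theta\in V$.
\end{itemize}
\end{prop}
\begin{proof}
By \eqref{eq:ineq}, we have $[p](\Sigma^m)\subseteq\Sigma^m$. Since $[p]$ is finite, it induces a self-map of the finite set of irreducible components of $\Sigma^m$ of maximal dimension. Hence one such component $Y$ satisfies $[p^e](Y)=Y$ for some $e>0$. Let $B\subseteq\widehat A$ be the identity component of its reduced stabilizer. Every abelian subvariety of a quotient of $\widehat A$ is isogenous to an abelian subvariety of $A$. Theorem~\ref{thm:PR} therefore gives $\dim Y\le\dim B+s(A)$.

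Let $q:A\to\widehat B$ be dual to the inclusion of $B$. Its kernel is the dual abelian variety of $\widehat A/B$, so $q$ is smooth and surjective. Thus $V:=q^*H^0(\widehat B,\Omega^1_{\widehat B})$ has dimension $\dim B$, and the first condition holds.

Fix $\alpha_0\in Y(k)$. The translate of $B$ by $\alpha_0$ lies in $\Sigma^m$, which means that
$$h^m\bigl(f^*\alpha_0\otimes(q\circ f)^*\beta\bigr)\ne0\quad\text{for every }\beta\in\Pic^0(\widehat B)=B.$$
Applying Theorem~\ref{thm:main} to $q\circ f$ and $M=f^*\alpha_0$, we get $w(q\circ f)\le m$. This is the second condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
By Serre duality we may assume that $m:=i+j\le n$. The locus in question is contained in $\Sigma^m$, which we may assume to be nonempty. Take $V$ as in Proposition~\ref{prop:subspace}. Over each $\theta\in V$, the fiber of $\Lambda_f\to H^0(A,\Omega_A^1)$ is nonempty and has dimension at least $n-m$. Hence
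$$g+\delta(f)=\dim\Lambda_f\ge\dim V+n-m\ge\dim\Sigma^m-s(A)+n-m,$$
that is, $\codim\Sigma^m\ge n-m-\delta(f)-s(A)$.
\end{proof}

For smooth morphisms, we obtain an analogue of the flatness of Hodge bundles over complex abelian varieties.

\begin{cor}\label{cor:smooth}
Assume in addition that $f$ is smooth, and that $s(A)=0$ or $\dim A=1$. Then every $R^jf_*\Omega_X^i$ is a homogeneous vector bundle on $A$. In particular, this holds for $R^jf_*\cO_X$ and $R^jf_*\omega_X$.
\end{cor}
\begin{proof}
The pullback of a nonzero $1$-form on $A$ has no zeros. Hence each $\Sigma^m$ is finite, by Proposition~\ref{prop:subspace} if $s(A)=0$ and by Theorem~\ref{thm:main} if $\dim A=1$. By base change, the Fourier--Mukai transform of $Rf_*\Omega_X^i$ has cohomology sheaves of finite length. Up to a shift, the inverse transform is exact on sheaves of finite length and takes them to homogeneous vector bundles~\cite[Theorem 2.2 and Example 3.2]{Muk81}. The cohomology sheaves of $Rf_*\Omega_X^i$ are therefore homogeneous vector bundles.
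\end{proof}

\section{Examples}\label{section:examples}
We end with two examples concerning the hypotheses of Theorem~\ref{thm:main}. The first shows that the lifting cannot be omitted, even in dimension three and for arbitrarily large $p$.

\begin{eg}\label{eg:MB}
Let $p\ge5$. Moret-Bailly constructed a projective family of abelian surfaces over $\mathbb P^1$ with Lie algebra $\cO(1)\oplus\cO(-p)$~\cite{MB81}. Blow up its $2$-torsion and divide by $-1$. The result is a smooth projective family $\pi:Y\to\mathbb P^1$ of Kummer surfaces with $\pi_*\omega_{Y/\mathbb P^1}\cong\cO(p-1)$.

Take an elliptic curve $A$ with a morphism $A\to\mathbb P^1$ of degree two, and let $f:X:=Y\times_{\mathbb P^1}A\to A$ be the projection. Its fibers are K3 surfaces, so $f$ is the Albanese map of the smooth projective threefold $X$. Since $f$ is smooth, $w(f)=\infty$. On the other hand, $f_*\omega_X$ is a line bundle of degree $2(p-1)$, so
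$$\dim H^0(X,\Omega_X^3\otimes f^*\alpha)=2(p-1)$$
for every $\alpha\in\widehat A$. Thus the conclusion of Theorem~\ref{thm:main} fails for $X$. In particular, $X$ does not lift to $W_2(k)$.
\end{eg}

The second shows that arbitrary global $1$-forms cannot be allowed in the definition of $w(f)$.

\begin{eg}\label{eg:GS}
Let $p\ge3$. Applied to $\mu_p$, the Godeaux--Serre construction gives a smooth projective surface $X$ that lifts to $W(k)$ and has $\Pic^\tau_X\cong\mathbb Z/p\mathbb Z$ (see~\cite[\S4.2]{Ray79}). Let $D$ be a divisor whose class has order $p$, and write $pD=\mathrm{div}(u)$. Then $u$ is not a $p$-th power, and $du/u$ is a nonzero global $1$-form. Its zero locus has positive codimension. However, $\Pic^0(X)$ consists of $\cO_X$ alone, and $H^0(X,\cO_X)\ne0$.
\end{eg}

\end{document}
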